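# Near-Optimal Sample Complexity of Tax Design in Nonatomic Congestion Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Taxes can lead selfish players to a socially optimal outcome, but the right taxes depend on cost functions that the designer seldom knows. Cui, Fazel and Du (2024) studied a designer who sees only the equilibrium loads and costs produced by each tax she deploys. For $F$ facilities with $\beta$-smooth costs, they learned an $\epsilon$-optimal tax from $O(\beta F^2/\epsilon)$ samples and conjectured that this is tight. We show that $O(F^{1/3}\log^5(F/\epsilon))$ samples suffice, with no smoothness assumption. We also show that $\Omega(F^{1/3}/\log^{4/3}F)$ samples are necessary at accuracy $\epsilon=F^{-3}$, even for randomized algorithms that use arbitrary tax functions. The algorithm has three components: (1) steep taxes that measure tangents of the social cost; (2) an averaging step that tolerates unexplored loads; (3) a subroutine that either explores a load level or builds up a safety margin below it. We do not claim that it runs in polynomial time. A variant based on linear programming uses $O(F\log^3(F/\epsilon))$ samples.

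## 1 Introduction

When many independent users share roads or communication links, each ignores the delay she imposes on the others, and the resulting equilibrium can be wasteful. Nonatomic congestion games are the standard model of this effect (Wardrop, 1952). The classical remedy is to charge each user for the marginal cost she creates (Beckmann et al., 1956).

Computing this charge requires the derivative of every cost function. A designer without that knowledge must experiment: announce a tax, wait for the players to settle, and record the loads and costs. Cui et al. (2024) formalized this as *equilibrium feedback*. Each experiment is slow and affects the whole population, so the number of experiments is the main resource.

Their algorithm learns about one facility per round, although each observation reports on all facilities. Using the full report is difficult because the loads are coupled. The designer can only induce loads that the players are able to produce, and exploring one facility may prevent her from exploring another. This raises the following question:

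> *How many equilibria must a designer observe to find a nearly optimal tax?*

### 1.1 Main Contributions and Technical Novelties

**1. Sublinear sample complexity.** We give a deterministic algorithm that uses $O(F^{1/3}\log^5(F/\epsilon))$ samples (Theorem 1). It works in the model of Cui et al. (2024) under weaker assumptions. This refutes their conjecture that $O(\beta F^2/\epsilon)$ is tight, and answers their question about learning without knowledge of $\beta$.

**2. A nearly matching lower bound.** Every algorithm needs $\Omega(F^{1/3}/\log^{4/3}F)$ samples at accuracy $F^{-3}$, even with convex $1$-smooth costs (Theorem 2). Hence the sample complexity is $\widetilde\Theta(F^{1/3})$ at accuracy $F^{-C}$, for every fixed $C\ge3$.

**3. Averaging over unexplored loads.** An optimistic model of the social cost can be badly wrong at loads that have not been visited. However, each load level can surprise the designer only once. We use this to reduce tax design to a *threshold game* that does not involve the cost functions.

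**4. Exploration or margin.** Averaging several loads explores many facilities at once, unless their deviations cancel. We show that whenever cancellation blocks exploration, it provides a safety margin that is equally useful.

The proofs are in the appendix.

**Notations.** We write $[n]=\{1,\dots,n\}$ and $(a)_+=\max\{a,0\}$. The notation $\widetilde\Theta$ hides factors polylogarithmic in $F$. A function is $\beta$-smooth if its derivative is $\beta$-Lipschitz. Throughout, $0<\epsilon\le1/2$.

## 2 Related Work

**Learning taxes from equilibria.** The closest work is Cui et al. (2024), whose model we adopt. Earlier papers consider constant tolls. Bhaskar et al. (2014) enforce a given target flow with polynomially many queries. They also prove a lower bound linear in the number of edges, for constant tolls when only flows are observed. Barman et al. (2015) and Roth et al. (2016) minimize the social cost with a number of queries polynomial in the dimension and in $\log(1/\epsilon)$, for strictly increasing convex latencies. We borrow their idea of optimizing over loads instead of tolls. Barman et al. also exhibit two games with the same equilibrium under every toll, and our lower bound uses a device of this kind. Masiha et al. (2026) and Fischer and Paccagnan (2026) apply zeroth-order methods to related bilevel problems. We know of no earlier bound that is sublinear in $F$.

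**Separable convex optimization.** Hochbaum and Shanthikumar (1990) use scaling, with bounds that depend on subdeterminants of the constraints. Dong et al. (2022) minimize decomposable functions with a nearly linear number of queries to individual summands. In our setting one query evaluates all summands, but only at a feasible point. Our outer loop follows the level method (Lemaréchal et al., 1995) and iterative refinement (Adil et al., 2019). The logarithmic term in our subroutine comes from optimal design (Kiefer and Wolfowitz, 1960).

**Cube-root bounds.** The exponent $1/3$ also appears in width reduction (Christiano et al., 2011), ball-oracle acceleration (Carmon et al., 2020) and parallel convex optimization (Bubeck et al., 2019). Our balance between accepted and rejected rounds is modeled on width reduction. The additional difficulty here is that the designer cannot examine a neighborhood of a point in one step. Our lower bound is a pointer-chasing argument (Nisan and Wigderson, 1993).

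## 3 Preliminaries

**Congestion games.** There is a set $\mathcal F$ of $F$ facilities, and there are $m$ commodities. Commodity $i$ has weight $w_i\ge 0$, with $\sum_iw_i=1$, and splits this weight among its actions $\mathcal A_i\subseteq2^{\mathcal F}$. The load $y_f$ is the total weight on actions that contain $f$. The feasible loads form a polytope $\mathcal Y\subseteq[0,1]^F$. Facility $f$ has a cost function $c_f:[0,1]\to[0,1]$, and the social cost is
$$\Psi(y)=\sum_fy_fc_f(y_f).$$

**Assumption 1.** Each $c_f$ is continuous and nondecreasing, and $u\mapsto uc_f(u)$ is convex.

Cui et al. (2024) assume that $c_f$ is nondecreasing and $\beta$-smooth, and that $uc_f'(u)$ is nondecreasing. This implies Assumption 1, since $(uc_f)'=c_f+uc_f'$.

**Taxes and equilibria.** A tax is a family of bounded measurable functions $\tau_f:[0,1]\to\mathbb R$. A *Nash load* under $\tau$ is a minimizer over $\mathcal Y$ of the potential
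$$\Phi(y;\tau)=\sum_f\int_0^{y_f}[c_f(u)+\tau_f(u)]\,du.$$

**Definition 1.** A tax is *$\epsilon$-optimal* if every Nash load $y$ under it satisfies $\Psi(y)\le\min_{\mathcal Y}\Psi+\epsilon$.

## 4 Tax Design with Equilibrium Feedback

### 4.1 The Learning Protocol

The designer knows the actions and the weights, but not the costs. To take one *sample*, she deploys a tax and observes a Nash load $y$ together with $(c_f(y_f))_{f\in\mathcal F}$. Ties between Nash loads are broken by an arbitrary fixed rule that depends only on the function $\Phi(\cdot;\tau)$ on $\mathcal Y$.

### 4.2 Steering the Equilibrium

Let $[a_f,a_f+\rho_f]$ be the range of $y_f$ over $\mathcal Y$. A facility with $\rho_f=0$ contributes a constant, so we leave it untaxed and discard it. We rescale loads by $\tilde y_f=(y_f-a_f)/\rho_f$, which maps $\mathcal Y$ to a polytope $\widetilde{\mathcal Y}\subseteq[0,1]^F$.

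We fix the following parameters:
$$\eta=\frac{\epsilon}{48F},\quad \delta=\frac1{4F^2},\quad \Lambda=\frac2{\eta\delta},\quad \alpha=\frac\eta{4\Lambda},\quad \zeta=\alpha^2\delta,\quad M=\frac{2F}{\zeta^2},\quad H=\frac\Lambda{\alpha\delta}.$$
These parameters and their inverses are bounded by polynomials in $F/\epsilon$. For a target $z\in\widetilde{\mathcal Y}$, define
$$\tau^z_f(u)=\frac M{\rho_f}\Big(\frac{u-a_f}{\rho_f}-z_f\Big).$$

**Lemma 1.** Every Nash load under $\tau^z$ satisfies $|\tilde y_f-z_f|\le\zeta$ for all $f$. Every Nash load under $(\tau^z)_+$ satisfies $\tilde y_f\le z_f+\zeta$ for all $f$.

### 4.3 A Tangent Oracle

Two nearby targets give a finite difference on every facility at once.

**Lemma 2.** There is a polytope $\mathcal Z\subseteq\widetilde{\mathcal Y}$, known to the designer, and there are convex $H$-smooth functions $g_f$ with values in $[0,1]$, such that $g(z)=\sum_fg_f(z_f)$ has the following properties.

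- (a) $\min_{\mathcal Z}g\le\min_{\mathcal Y}\Psi+2F\eta$.
- (b) For $z\in\mathcal Z$, every Nash load $y$ under $(\tau^z)_+$ satisfies $\Psi(y)\le g(z)+F\eta$.
- (c) For $z\in\mathcal Z$, two samples yield, for every $f$, an affine function that is within $\eta$ of the tangent to $g_f$ at $z_f$, uniformly on $[0,1]$.

We call the procedure in (c) an *oracle call at $z$*. Passing this oracle to a cutting-plane method would still give a bound linear in $F$. To do better we must use the separability of $g$.

## 5 Learning an Optimal Tax with Sublinearly Many Samples

We first isolate the exploration problem.

**Definition 2 (Threshold game).** The learner knows a polytope $P$ and $n\ge2$ linear forms $y\mapsto y[e]$, $e\in[n]$. These satisfy $|y[e]|\le R$ on $P$, where $R\ge2$.

In round $t$, an adversary shows a compact convex set $K_t\subseteq K_{t-1}$, where $K_0=P$. If $K_t$ is empty, the learner wins. Otherwise she proposes a point $v^t\in K_t$, *probes* it, and may probe one more point of $P$.

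Index $e$ is *hidden* until some probed point $y$ has $y[e]\ge1$, and is *revealed* from then on. Let $U_t$ be the set of indices hidden at the start of round $t$. The learner also wins by naming weights $\omega_t\ge0$ such that
$$\frac12\le\sum_t\omega_t\le1\qquad\text{and}\qquad\sum_{t:\,e\in U_t}\omega_t\,v^t[e]\le2\quad\text{for all }e\in[n].\tag{1}$$

In our application, an index is a load level on one facility. Condition (1) says that the proposals made before the level was explored do not overshoot it by much on average.

**Proposition 1.** Let $L=\lceil\log_2(nR)\rceil$. Algorithm 2 wins the threshold game in $O(n^{1/3}L^2+L^3)$ rounds.

### 5.1 Main Algorithm

The algorithm maintains a point $z$ and an upper bound $\Gamma$ on its optimality gap. Let $I=\lceil\log_2(H/\eta)\rceil$.

> **Algorithm 1: Tax Design by Averaging**
>
> 1. Choose any $z\in\mathcal Z$ and set $\Gamma=F$.
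> 2. While $\Gamma>\epsilon/2$, run the following *phase*.
>    - Call the oracle at $z$. Let $\hat g$ be the sum of the returned affine functions, evaluated at $z$.
>    - Use Algorithm 2 to play the threshold game on $P=\mathcal Z-z$, with the forms $\pm2^iy_f$ for $f\in\mathcal F$ and $0\le i\le I$.
>    - To probe $y$, call the oracle at $z+2^{-j}y$ for $j=0,\dots,I$.
>    - Let $G^t_f(s)$ be the maximum, at $z_f+s$, of the affine functions obtained for $f$ in this phase before round $t$. In round $t$, show the set
>    $$K_t=\Big\{y\in P:\ \sum_fG_f^t(y_f)\le\hat g-\Gamma/2\Big\}.$$
>    - If the game ends with weights, set $z\leftarrow z+\frac16\sum_t\omega_tv^t$. In either case, set $\Gamma\leftarrow\frac{47}{48}\Gamma$.
> 3. Return $(\tau^z)_+$.

The functions $G_f^t$ are convex and increase with $t$, so the sets $K_t$ are convex and nested. All oracle calls and updates stay in $\mathcal Z$, because $P$ is convex and contains $0$.

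**Proposition 2.** If $g(z)-\min_{\mathcal Z}g\le\Gamma$ holds at the start of a phase, then it holds at the end. This is true for any winning strategy in the threshold game.

**Theorem 1.** Under Assumption 1, Algorithm 1 outputs an $\epsilon$-optimal tax after $O(F^{1/3}\log^5(F/\epsilon))$ samples.

**Remark 1.** The output tax is nonnegative and nondecreasing. The exploratory taxes are increasing and affine, and they act as subsidies below the target load, which the model permits. If the actions within each commodity all have the same size, adding a common constant removes the subsidies without changing any equilibrium.

### 5.2 Subroutine for the Threshold Game

Let $\mathcal M_t$ be the set of distributions on the vertices of $P$ whose mean lies in $K_t$. These sets are compact, convex and nested. For such a distribution $\mu$, define the *expected excess*
$$u_e(\mu)=\mathbb E_{y\sim\mu}(y[e]-2)_+.$$
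Set
$$\gamma=\lceil n^{1/3}/L\rceil,\qquad T=32\gamma L^2,\qquad B=16n/\gamma.$$
Each hidden index has a number $q_e\ge0$, the inverse of its current margin. It determines the increasing concave function
$$\varphi_e(u)=\frac{16}\gamma\ln(1+\gamma u)+\frac{Tq_eu}{T+q_eu}.$$
The first term makes the maximizer below cover every possible excess. The second term pays for rejected rounds.

> **Algorithm 2: Exploration or Margin**
>
> Set $q_e=0$ and $\lambda_e=1$ for all $e$. For each *epoch* $k=1,\dots,L$, play rounds as follows until $T$ rounds of that epoch have been accepted. Stop at once if $K_t$ is empty.
>
> 1. Choose $\mu^t\in\mathcal M_t$ to maximize $\sum_{e\in U_t}\varphi_e(u_e(\mu))$, and write $u_e^t=u_e(\mu^t)$. Propose and probe the mean $v^t$ of $\mu^t$.
> 2. If $q_e(v^t[e]-2)\le T/2$ for all $e\in U_t$, *accept* the round and set $\omega_t=2^{k-1-L}/T$. Otherwise *reject* it and set $\omega_t=0$.
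> 3. For each $e$ that is still hidden, set
> $$p_e^t=\frac{u_e^t}{8L\,(u_e^t+2-v^t[e])},\qquad\lambda_e\leftarrow\frac{\lambda_e}{1-p_e^t}.$$
> 4. Probe a point of $P$ that minimizes the sum of $\lambda_e$ over the indices that remain hidden afterwards.
>
> At the end of each epoch, set $q_e=T/\sum_t(2-v^t[e])$ for every hidden $e$, where the sum is over the accepted rounds of that epoch. After epoch $L$, return the weights $\omega_t$.

The analysis rests on three lemmas. The first says that an index can stay hidden only if the margin $2-v^t[e]$ is usually much larger than the expected excess.

**Lemma 3.** If $e$ is hidden after round $t_0$, then
$$\sum_{t\le t_0}\frac{u_e^t}{u_e^t+2-v^t[e]}\le8L^2.$$

The margins earned in one epoch therefore control the excess in the next.

**Lemma 4.** In every round, $\sum_{e\in U_t}q_eu_e(\mu)\le B$ for all $\mu\in\mathcal M_t$.

**Lemma 5.** Each epoch has at most $9n^{1/3}L+1$ rejected rounds.

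Up to logarithms, the budget $B$ is $n/T$, and each rejection spends $T$ of it. An epoch thus lasts about $T+n/T^2$ rounds, which explains the choice $T\approx n^{1/3}$.

## 6 Lower Bound

**Theorem 2.** There is a constant $c>0$ such that the following holds for all sufficiently large $F$. There are actions and weights with $F$ facilities and two commodities, and a distribution over convex, nondecreasing, $1$-smooth costs, with this property: any randomized algorithm that takes at most $cF^{1/3}/\log^{4/3}F$ samples outputs an $F^{-3}$-optimal tax with probability at most $1/3$.

These costs also satisfy the assumptions of Cui et al. (2024). The construction uses two ideas.

First, facilities come in pairs that the strategic players always use together, and only one member of each pair has a nonzero cost. The players do not care which member it is, so no tax can make the equilibrium depend on that choice. The social cost does depend on it, because one member also carries heavy background traffic.

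Second, the costs hide a chain of pointers, and each sample advances along the chain by at most one step, with high probability.

## 7 Conclusion

At accuracy $F^{-C}$, for any fixed $C\ge3$, the sample complexity of tax design with equilibrium feedback is $F^{1/3}$ up to logarithmic factors. Several questions remain open:

1. Can $F^{1/3}$ be attained in polynomial time?
2. Is the complexity smaller for network congestion games, or for constant $\epsilon$?
3. Can exploration be carried out without subsidies in every game?

## A Missing Proofs in Section 4

**Proof of Lemma 1.** Up to an additive constant,
$$\Phi(y;\tau^z)=\Phi(y;0)+\frac M2\sum_f(\tilde y_f-z_f)^2,$$
and $0\le\Phi(y;0)\le F$. Comparing a minimizer with the load whose rescaling is $z$ gives $\sum_f(\tilde y_f-z_f)^2\le2F/M=\zeta^2$. For $(\tau^z)_+$, the same argument applies with $(\tilde y_f-z_f)_+^2$ in place of the squares. ∎

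**Proof of Lemma 2.** Put $\psi_f(\tilde y_f)=y_fc_f(y_f)$. This function maps $[0,1]$ to $[0,1]$ and is convex and nondecreasing. It is therefore $\Lambda$-Lipschitz on $[\eta\delta/2,\,1-\eta\delta/2]$.

*A direction that moves every facility.* For each $f$, choose $D^f\in\widetilde{\mathcal Y}-\widetilde{\mathcal Y}$ with $D^f_f=1$. Let $D=\frac1F\sum_f\sigma_fD^f$, where the $\sigma_f$ are independent and uniform on $[-1,1]$. The set $\widetilde{\mathcal Y}-\widetilde{\mathcal Y}$ is convex and symmetric, so it contains $D$.

Given the other coefficients, $D_f$ is uniform on an interval of length $2/F$. Hence $\Pr(|D_f|<2\delta)\le1/(2F)$. With probability at least $1/2$, we have $|D_f|\ge2\delta$ for all $f$. Fix one such $D$, which depends only on known data.

Writing $D$ as a difference of two points, we obtain $o$ and $\xi=D/2$ with $o\pm\xi\in\widetilde{\mathcal Y}$ and $\delta\le|\xi_f|\le1$. In particular $o_f\in[\delta,1-\delta]$.

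*Construction.* Let $\mathcal Z=(1-\eta)\widetilde{\mathcal Y}+\eta o$. Every $z\in\mathcal Z$ has coordinates in $[\eta\delta,1-\eta\delta]$. Since $\alpha\le\eta$, we also have $z\pm\alpha\xi\in\widetilde{\mathcal Y}$. Moreover $\alpha+\zeta\le\eta\delta/2$, so the Lipschitz bound holds within distance $\alpha+\zeta$ of $z_f$.

For $s\in[\eta\delta,1-\eta\delta]$, define
$$g_f(s)=\frac1{2\alpha}\int_{-\alpha}^\alpha\psi_f(s+r\xi_f)\,dr,\qquad\text{so that}\qquad g_f'(s)=\frac{\psi_f(s+\alpha\xi_f)-\psi_f(s-\alpha\xi_f)}{2\alpha\xi_f}.$$
Then $g_f$ is convex and $H$-smooth, with values in $[0,1]$. Jensen's inequality and the Lipschitz bound give $\psi_f\le g_f\le\psi_f+\eta/4$.

*(a)* Let $y^*$ minimize $\Psi$, and put $z=(1-\eta)\tilde y^*+\eta o$. By convexity, $g_f(z_f)\le\psi_f(\tilde y_f^*)+\eta+\eta/4$. Sum over $f$.

*(b)* By Lemma 1 and monotonicity, $\psi_f(\tilde y_f)\le\psi_f(z_f)+\Lambda\zeta\le g_f(z_f)+\eta$. Sum over $f$.

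*(c)* Deploy $\tau^{z+\alpha\xi}$ and $\tau^{z-\alpha\xi}$. By Lemma 1, the observed products $y_fc_f(y_f)$ are within $\Lambda\zeta$ of $\psi_f(z_f\pm\alpha\xi_f)$. Their difference divided by $2\alpha\xi_f$ estimates $g_f'(z_f)$ with error at most $\Lambda\zeta/(\alpha\delta)=\eta/4$. Either product estimates $g_f(z_f)$ with error at most $\Lambda\zeta+\Lambda\alpha+\eta/4\le3\eta/4$. The line with this value and slope is within $\eta$ of the tangent on $[0,1]$. ∎

## B Missing Proofs in Section 5

### B.1 The Threshold Game

**Lemma 6.** Let $Y$ be a random variable with $|Y|\le R\le2^L$ and mean $v<1$, and let $u=\mathbb E(Y-2)_+$. Choose $N$ uniformly from $\{1,2,4,\dots,2^{L-1}\}$. The average of $N$ independent copies of $Y$ is at least $1$ with probability at least $\frac{u}{8L(u+2-v)}$.

*Proof.* Let $X=Y-1$ and $b=2(u+2-v)\ge2$. Then
$$\mathbb E|X|=2\,\mathbb E(X)_+-\mathbb EX\le2(u+1)+1-v\le b.$$
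Fix $N$, let $X_1,\dots,X_N$ be independent copies of $X$, and put $s_N=1+2(N-1)b$. Consider the events
$$A_i=\Big\{X_i\ge s_N\ \text{ and }\ \sum_{j\ne i}|X_j|<s_N\Big\},\qquad i\in[N].$$
They are disjoint, and each implies $\sum_jX_j>0$. By independence and Markov's inequality, $\Pr(A_i)\ge\frac12\Pr(X\ge s_N)$. So the success probability $\pi_N$ for this $N$ is at least $\frac N2\Pr(X\ge s_N)$.

We have $s_1=1$, $s_{2N}-s_N=2Nb$ and $s_{2^L}\ge R$. Summing over the $L$ values of $N$,
$$u=\int_1^\infty\Pr(X\ge s)\,ds\le\sum_N2Nb\Pr(X\ge s_N)\le4b\sum_N\pi_N.$$
Dividing by $4bL$ proves the claim. ∎

**Proof of Lemma 3.** Every index that is hidden in Step 3 has $v^t[e]<1$. Suppose Step 4 probed the average of $N$ independent draws from $\mu^t$, with $N$ as in Lemma 6. Each such index would then remain hidden with probability at most $1-p_e^t$. In expectation, the remaining sum of the $\lambda_e$ would be at most its value before Step 3.

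The point actually probed does at least as well. Hence the sum of $\lambda_e$ over hidden indices is at most $n$ after every round. For a hidden $e$, this gives $\exp(\sum_tp_e^t)\le\lambda_e\le n$, so $\sum_tp_e^t\le\ln n\le L$. ∎

The next two proofs use the optimality condition for Step 1. Since $u_e$ is linear in $\mu$,
$$\sum_{e\in U_t}\varphi_e'(u_e^t)\,\big(u_e(\mu)-u_e^t\big)\le0\qquad\text{for all }\mu\in\mathcal M_t.\tag{2}$$

**Proof of Lemma 4.** We use induction on the epoch. In the first epoch all $q_e$ are zero. Suppose the claim holds throughout some epoch, and let $S$ be its set of $T$ accepted rounds.

We have $\varphi_e'(u)\ge16/(1+\gamma u)$ and $u\varphi_e'(u)\le16/\gamma+q_eu$. So for $t\in S$ and $\mu\in\mathcal M_t$, inequality (2) and the induction hypothesis give
$$\sum_{e\in U_t}\frac{u_e(\mu)}{1+\gamma u_e^t}\le\frac1{16}\Big(\frac{16n}\gamma+B\Big)=\frac B8.\tag{3}$$

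Let $e$ be hidden at the end of the epoch. By Lemma 3, there is a set $S_e\subseteq S$ of at least $T/2$ rounds in which
$$\frac{u_e^t}{u_e^t+2-v^t[e]}\le\frac{16L^2}T=\frac1{2\gamma}.$$
In these rounds, $2-v^t[e]\ge(2\gamma-1)u_e^t\ge\gamma u_e^t$. In every round of $S$, we have $2-v^t[e]\ge1$. Combining these facts with the Cauchy–Schwarz inequality,
$$\sum_{t\in S}(2-v^t[e])\ge\frac12\sum_{t\in S_e}(1+\gamma u_e^t)\ge\frac{T^2}8\Big(\sum_{t\in S}\frac1{1+\gamma u_e^t}\Big)^{-1}.$$
The new value of $q_e$ is therefore at most $\frac8T\sum_{t\in S}(1+\gamma u_e^t)^{-1}$.

Now take any round $t'$ of the next epoch and any $\mu\in\mathcal M_{t'}$. For all $t\in S$, we have $U_{t'}\subseteq U_t$ and $\mu\in\mathcal M_t$. Averaging (3) over $S$ gives $\sum_{e\in U_{t'}}q_eu_e(\mu)\le B$. ∎

**Proof of Lemma 5.** Let $V_t=\sum_{e\in U_t}\varphi_e(u_e^t)$. By Lemma 4 and $\gamma\le n$,
$$0\le V_t\le B\ln(1+\gamma R)+B\le2BL.$$

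Consider consecutive rounds $t$ and $t+1$ of one epoch, with $K_{t+1}$ nonempty. Concavity gives
$$V_{t+1}\le\sum_{e\in U_{t+1}}\big[\varphi_e(u_e^t)+\varphi_e'(u_e^t)(u_e^{t+1}-u_e^t)\big].$$
Apply (2) with $\mu=\mu^{t+1}$, and use $\varphi_e'\ge0$ and $u_e(\mu^{t+1})\ge0$. This yields
$$V_{t+1}\le V_t-\sum_{e\in U_t\setminus U_{t+1}}\big[\varphi_e(u_e^t)-u_e^t\varphi_e'(u_e^t)\big].$$
The logarithmic part of $\varphi_e$ is concave and vanishes at $0$, so it contributes a nonnegative amount to each bracket. The other part contributes exactly $T\big(x/(T+x)\big)^2$, where $x=q_eu_e^t$. In particular, $V_{t+1}\le V_t$.

If round $t$ is rejected, some $e\in U_t$ has $q_e(v^t[e]-2)>T/2$. Probing $v^t$ reveals this index. By Jensen's inequality, $u_e^t\ge v^t[e]-2$, so $x>T/2$. Hence $V_{t+1}\le V_t-T/9$.

A rejected round is followed by such a round $t+1$ unless the game ends. The number of rejections is thus at most
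$$1+\frac{18BL}T=1+\frac{9n}{\gamma^2L}\le1+9n^{1/3}L.\qquad∎$$

**Proof of Proposition 1.** By Lemma 5, the $L$ epochs take $O(L(T+n^{1/3}L))=O(n^{1/3}L^2+L^3)$ rounds. If no $K_t$ is empty, the weights sum to $1-2^{-L}\in[1/2,1]$. It remains to check the second part of (1).

Fix $e$, and let $t_0$ be the last round with $e\in U_{t_0}$. For $t<t_0$ we have $v^t[e]<1$, so these rounds contribute at most $1$ in total. If round $t_0$ is rejected, it contributes nothing. If it lies in the first epoch, it contributes at most $2^{-L}R\le1$.

Otherwise, round $t_0$ is accepted in an epoch $k\ge2$. The acceptance rule and the definition of $q_e$ give
$$\omega_{t_0}(v^{t_0}[e]-2)\le\frac{2^{k-2-L}}{q_e}=\sum_{t\text{ in epoch }k-1}\omega_t(2-v^t[e])\le\sum_{t<t_0}\omega_t(2-v^t[e]).$$
Rearranging gives $\sum_{t\le t_0}\omega_tv^t[e]\le2\sum_{t\le t_0}\omega_t\le2$. ∎

### B.2 The Main Algorithm

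**Proof of Proposition 2.** Write $G_f(s)=g_f(z_f+s)$. Lemma 2(c) gives $G_f^t\le G_f+\eta$ and $|\hat g-g(z)|\le F\eta$. Since $\Gamma>\epsilon/2$, we have $F\eta\le\Gamma/24$.

If some $K_t$ is empty, then $\min_{\mathcal Z}g+F\eta>\hat g-\Gamma/2$. The gap of $z$ is then less than $\Gamma/2+2F\eta\le\frac{47}{48}\Gamma$, as required.

Otherwise let $Z=\sum_t\omega_tv^t\in P$. We claim that for every $f$,
$$6\big[G_f(Z_f/6)-G_f(0)\big]\le\sum_t\omega_t\big[G_f^t(v_f^t)-G_f(0)\big]+2\eta.\tag{4}$$
By reflection, we may assume $Z_f\ge0$. The derivative $G_f''$ exists almost everywhere and lies in $[0,H]$. We extend it by zero outside the domain of $G_f$.

For $r\in[2^{-I},1]$, let $e(r)$ be the index of the form $2^iy_f$ with $r\le2^{-i}<2r$. We first show that every feasible displacement $s$ of coordinate $f$ satisfies
$$G_f^t(s)+\eta\ge G_f(0)+G_f'(0)s+\int_{2^{-I}}^1\mathbf 1[e(r)\notin U_t]\,(s-2r)_+\,G_f''(r)\,dr.\tag{5}$$
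For $s\le0$, this follows from the oracle call at $z$.

For $s>0$, let $s'$ be the largest displacement in $[0,s]$ at which a tangent for $f$ was measured in this phase before round $t$. That tangent, evaluated at $s$, equals
$$G_f(0)+G_f'(0)s+\int_0^{s'}(s-r)G_f''(r)\,dr.$$
Suppose $e(r)\notin U_t$ and $2r<s$. Then some earlier probe had $r\le y_f\le1$. One of the numbers $2^{-j}y_f$, $0\le j\le I$, lies in $[r,2r)$, so $s'\ge r$. The last integral therefore dominates the integral in (5), which proves (5).

By (1), we have $\sum_{t:\,e(r)\in U_t}\omega_tv_f^t\le2\cdot2^{-i}\le4r$. Since $\sum_t\omega_t\le1$, it follows that
$$\sum_{t:\,e(r)\notin U_t}\omega_t(v_f^t-2r)_+\ge(Z_f-6r)_+.$$
Now apply (5) at $s=v_f^t$, multiply by $\omega_t$ and sum over $t$. Extending the integral down to $0$ costs at most $2^{-I}H\le\eta$. We obtain
$$\sum_t\omega_t\big[G_f^t(v_f^t)-G_f(0)\big]+2\eta\ge G_f'(0)Z_f+\int_0^1(Z_f-6r)_+G_f''(r)\,dr.$$
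By Taylor's formula, the right side equals $6[G_f(Z_f/6)-G_f(0)]$. This proves (4).

Finally, sum (4) over $f$, and use $v^t\in K_t$ and $\frac12\le\sum_t\omega_t\le1$:
$$6\big[g(z+Z/6)-g(z)\big]\le3F\eta-\Gamma/4\le-\Gamma/8.$$
The gap decreases by at least $\Gamma/48$. ∎

**Proof of Theorem 1.** The initial gap is at most $F$. By Proposition 2, the final point has gap at most $\epsilon/2$. By Lemma 2(a) and (b), every Nash load under the output has social cost at most
$$\min_{\mathcal Y}\Psi+\epsilon/2+3F\eta\le\min_{\mathcal Y}\Psi+\epsilon.$$

Let $\ell=\log_2(F/\epsilon)$. There are $O(\ell)$ phases, and $I=O(\ell)$. Each game has $n=2F(I+1)$ and $R=2^I$, so $L=O(\ell)$. Each round takes at most $4(I+1)$ samples. By Proposition 1, the total number of samples is
$$O\big(\ell^2(n^{1/3}L^2+L^3)\big)=O\big(F^{1/3}\ell^{13/3}+\ell^5\big)=O(F^{1/3}\ell^5).\qquad∎$$

## C Missing Proofs in Section 6

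**Proof of Theorem 2.** For an even integer $d$, put
$$Q=2^d,\qquad k=\Big\lfloor\frac{\sqrt Q}{8d}\Big\rfloor,\qquad N=kd^2,\qquad\kappa=\frac1{4N},\qquad w=\frac{\kappa^2}{4N}.$$
Take the largest even $d$ with $4NQ\le F$. Then
$$d=\Theta(\log F),\qquad k=\Theta(F^{1/3}/\log^{4/3}F),\qquad N=\Theta(F^{1/3}\log^{2/3}F).$$
Identify the elements of the field $\mathbb F_Q$ with $d$-bit strings. Fix a $d\times d$ Cauchy matrix $C$ over $\mathbb F_Q$, which exists because $Q\ge2d$. Every square submatrix of a Cauchy matrix is invertible.

*Facilities and actions.* A *cell* is a triple $(i,j,a)\in[k]\times[d]\times\mathbb F_Q$, consisting of a stage, a column and an address. Each cell has $2d$ *slots* $(i,j,a,r,\sigma)$, with $r\in[d]$ and $\sigma\in\{0,1\}$. Each slot has one *shared* and one *private* facility. This makes $4NQ$ facilities. Any remaining facilities are unused and have zero cost.

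Commodity 1 has weight $1-w$ and a single action, which contains all shared facilities.

Commodity 2 has weight $w$ and one action for each sequence $h=(h_1,\dots,h_k)$ of vectors in $\mathbb F_Q^d$. The addresses of this action are $a_1=0$ and $a_{i+1}=Ch_i$. It uses both facilities of each of the $N$ slots
$$(i,\ j,\ a_{i,j},\ r,\ \text{bit $r$ of }h_{i,j}),\qquad i\in[k],\ j\in[d],\ r\in[d].$$
Let $x_s$ be the fraction of commodity 2 that uses slot $s$. The shared facility of $s$ has load $1-w+wx_s$, and the private facility has load $wx_s$.

*Costs.* Give each cell an independent uniform *label* in $\mathbb F_Q$. Slot $(i,j,a,r,\sigma)$ is *good* if $\sigma$ equals bit $r$ of the label of its cell, and *bad* otherwise.

- In a good slot, the private facility has cost $\frac12(u-w\kappa)_+^2$ and the shared facility has cost zero.
- In a bad slot, the shared facility has cost $\frac12(u-(1-w)-w\kappa)_+^2$ and the private facility has cost zero.

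All these functions are convex, nondecreasing and $1$-smooth, with values in $[0,1]$.

*Step 1: what a sample reveals.* Whether good or bad, slot $s$ contributes $\frac{w^3}6(x_s-\kappa)_+^3$ to $\Phi(y;0)$. So for every tax, the potential on $\mathcal Y$ does not depend on the labels, and neither does the selected Nash load.

Say that a load *touches* a cell if some slot of that cell has $x_s>\kappa$. All costs in an untouched cell are observed to be zero. The feedback therefore depends only on the tax and on the labels of the touched cells.

Each action of commodity 2 passes through exactly one cell in each stage and column. Hence one load touches at most $1/\kappa$ cells of any given stage and column. Any $k$ loads touch at most $k/\kappa=4k^2d^2\le Q/16$ of them.

*Step 2: a nearly optimal load touches the hidden chain.* Define $h^*$ stage by stage, letting $h^*_{i,j}$ be the label of cell $(i,j,a^*_{i,j})$, where $a^*$ denotes the addresses of $h^*$. Call these cells the *chain*.

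The action $h^*$ uses only good slots. Placing all of commodity 2 on it gives
$$\min_{\mathcal Y}\Psi\le Nw^3/2=w^2\kappa^2/8.$$
If a bad slot has $x_s\ge2\kappa$, then $\Psi\ge(1-w)w^2\kappa^2/2\ge w^2\kappa^2/4$. The difference between these two bounds is $w^2\kappa^2/8=2^{-19}N^{-8}$, which exceeds $F^{-3}$ for large $F$. So a load within $F^{-3}$ of optimal has $x_s<2\kappa$ on every bad slot.

Any action $h\ne h^*$ uses a bad slot of a chain cell, in the first stage where it differs from $h^*$. The chain has $N$ bad slots, so these actions together carry less than a fraction $2\kappa N=1/2$ of commodity 2. Thus $h^*$ carries more than half, and the load touches every cell of the chain.

*Step 3: the chain is found slowly.* Fix the algorithm's internal randomness, and suppose it takes at most $k-2$ samples. Treat the Nash load of its output as one further sample. After padding, we obtain loads $y^1,\dots,y^{k-1}$.

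For $0\le t\le k-1$, let $E_t$ be the event that at least $d/2$ chain cells of stage $t+1$ are touched by none of $y^1,\dots,y^t$. The event $E_0$ always holds.

Fix $1\le t\le k-1$. Expose the labels of all stages before $t$, and then the labels of the cells touched by $y^1,\dots,y^{t-1}$, in that order. By Step 1, this determines $y^1,\dots,y^t$. It also determines $a_t^*$ and whether $E_{t-1}$ holds. Which cell is exposed next depends only on labels already exposed, so the unexposed labels remain independent and uniform.

On $E_{t-1}$, at least $d/2$ entries of $h_t^*$ are unexposed. Every $d/2\times d/2$ submatrix of $C$ is invertible, so any $d/2$ entries of $a_{t+1}^*=Ch_t^*$ are independent and uniform. By Step 1, the corresponding cells are all touched by $y^1,\dots,y^t$ with probability at most $16^{-d/2}$. A union bound over the sets of $d/2$ columns gives
$$\Pr(E_{t-1}\text{ holds and }E_t\text{ fails})\le2^d\,16^{-d/2}=1/Q.$$

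Therefore $E_{k-1}$ holds with probability at least $1-k/Q\ge2/3$. On this event, some chain cell is not touched by the Nash load of the output. By Step 2, the output is then not $F^{-3}$-optimal. Averaging over the internal randomness completes the proof. ∎

## D Computation Complexity

Algorithm 2 optimizes over distributions on the vertices of $P$, and there may be exponentially many vertices. A simpler strategy avoids this at the price of more samples.

**Proposition 3.** Under Assumption 1, an $\epsilon$-optimal tax can be found with $O(F\log^3(F/\epsilon))$ samples by solving an expected polynomial number of linear programs. Their dimensions are polynomial in $F$, $\log(1/\epsilon)$ and $\sum_i|\mathcal A_i|$. For routing games on acyclic networks, the last quantity can be replaced by the size of the network and the number of commodities.

*Proof.* In each round of the threshold game, propose and probe any point of $K_t$. If this reveals no index, give the round weight $1$ and all other rounds weight $0$. These weights satisfy (1), so the game ends within $n+1$ rounds.

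Proposition 2 applies to this strategy, so the output is $\epsilon$-optimal. With $\ell=\log_2(F/\epsilon)$, the number of samples is $O(\ell\cdot nI)=O(F\ell^3)$.

Each $G_f^t$ is a maximum of affine functions, so finding a point of $K_t$ is a linear program over $\mathcal Y$. The ranges $[a_f,a_f+\rho_f]$ and the vectors $D^f$ are also found by linear programs. The vector $D$ of Lemma 2 is found by sampling and checking, with at most two trials in expectation. Finally, $\mathcal Y$ can be described with one variable per action or, in an acyclic network, with one variable per edge and commodity. ∎
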